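\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{probs}[thm]{Problems}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Unconditional systems of translates]{Unconditional systems of translates in $L_p(\R^d)$ by averaging and category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B15, 46E30, 42C15}

\begin{abstract}
We give short proofs of the two main results of a paper of Freeman, Odell,
Schlumprecht and Zs\'ak. An average over signs shows, for all $1\le p<\infty$
at once, that an unconditional basic sequence of translates with complemented
span in $L_p(\R^d)$ is equivalent to the unit vector basis of $\ell_p$. It
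follows that $L_p(\R^d)$ has no unconditional basis of translates. A Baire
category argument shows that, for $2<p<\infty$ and any unbounded sequence
$(\lambda_n)$ in $\R^d$, the translates by $(\lambda_n)$ of a generic function
are the vectors of an unconditional Schauder frame for $L_p(\R^d)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\in\N$ and $1\le p<\infty$. We write $L_p$ for $L_p(\R^d)$, over either
scalar field, and $\|\cdot\|$ for its norm. The {\em translate} of $f\in L_p$
by $\lambda\in\R^d$ is the function $T_\lambda f=f(\cdot-\lambda)$. We are
concerned with whether the translates of one function can give unconditionally
convergent expansions of all elements of $L_p$.

If the expansions are to be unique, they cannot. For $d=1$ this was shown by
Olson and Zalik \cite{OZ} when $p=2$, and by Odell, Sar\i, Schlumprecht and
Zheng \cite{OSSZ} for the other $p\le4$. Freeman, Odell, Schlumprecht and
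Zs\'ak \cite[Theorem 2.1]{FOSZ} settled the remaining cases by proving that,
for $p>2$, an unconditional basic sequence of translates with complemented span
is equivalent to the unit vector basis of $\ell_p$. They also proved
\cite[Theorem 3.2]{FOSZ} that the answer changes once uniqueness is given up:
for $p>2$, every unbounded sequence in $\R^d$ is the sequence of translation
parameters of some unconditional Schauder frame for $L_p$. Lev and Tselishchev
\cite{LeT1} later showed that there are no such frames for $p\le2$. Recently
Freeman, Liehr and Taylor \cite{FLT} constructed conditional bases of
translates for $L_p(\R)$, $2\le p<\infty$.

In Section~\ref{S2} we prove the first theorem of \cite{FOSZ}, for every $p$
and $d$. The original proof passes to the dual space and locates part of the
mass of each biorthogonal functional on an interval of a grid. It then splits
the functionals into finitely many subsequences, applies a lemma of Johnson and
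Odell \cite{JO} to each, and dualizes back. We replace these steps by one
identity in $L_p$, which writes $\sum a_iT_{\lambda_i}f$ as an average of
bounded images of sums of truncated translates. The averaging is the classical
device for extracting the diagonal of an operator
\cite[Vol.~I, Proposition 1.c.8]{LT}. The separation of the parameters is
proved as in \cite{OZ,OSSZ}, and the two-line lower estimate follows the idea
of \cite{JO} (see also \cite{BC}).

In Section~\ref{S3} we prove the second theorem. In \cite{FOSZ} the generator
is an infinite sum of blocks, one for each vector of a basis whose supports
have bounded diameters. The blocks are positioned by a doubly indexed induction
with four families of separation conditions, which control how each block
interacts with all the others. The extensions in \cite{BC} and \cite{LeT2}
adapt this construction. We observe that interactions between blocks need not
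be considered at all. A single block shows that a certain open set of functions
is dense, and Baire's theorem does the rest. This removes the induction and the
condition on supports, and it shows that a generic function is a generator. The
form $N^{-1/2}\sum T_{-\lambda_m}e$ of a block and the final inversion of an
operator close to the identity are taken from \cite{FOSZ}. The use of category
is modeled on the universality criterion of Gethner and Shapiro \cite{GS}.

Apart from elementary facts about bases and Baire's theorem, the two proofs and
their corollaries use only three classical results. For $1<p<\infty$ the space
$L_p$ has an unconditional basis, because it is isometric to $L_p[0,1]$, where
the Haar system is one \cite[Vol.~II, Theorem 2.c.5]{LT}. For $p\ne2$ the
spaces $L_p$ and $\ell_p$ are not isomorphic, because only the first contains a
copy of $\ell_2$ \cite[Vol.~I, Chapter 2]{LT}. For $1\le p\le2$ the Fourier
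transform is bounded from $L_p$ to $L_q$, where $1/p+1/q=1$
(Hausdorff--Young). Section~\ref{S4} records two questions.

\section{Unconditional bases of translates by averaging}\label{S2}

\begin{thm}\label{T:basis}
Let $1\le p<\infty$ and $f\in L_p$. Suppose that the translates
$f_i=T_{\lambda_i}f$, $i\in\N$, form an unconditional basis of a complemented
subspace of $L_p$. Then $(f_i)$ is equivalent to the unit vector basis of
$\ell_p$.
\end{thm}

\begin{proof}
Assume that $\|f\|=1$. Composing the coordinate functionals of $(f_i)$ with a
bounded projection onto the subspace, we get $g_i\in L_p^*$ and $K\ge1$ such
that $g_i(f_j)=\delta_{ij}$, $\|g_i\|\le K$ and
\begin{equation}\label{E:unc}
\Big\|\sum_{i=1}^n\vp_ig_i(h)f_i\Big\|\le K\|h\|
\qquad(h\in L_p,\ n\in\N,\ \vp_i=\pm1).
\end{equation}
For $i\ne j$ we have $1=g_i(f_i-f_j)\le K\|f-T_{\lambda_j-\lambda_i}f\|$. Since
$\|f-T_tf\|\to0$ as $t\to0$, it follows that
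$\inf_{i\ne j}|\lambda_i-\lambda_j|>0$.

Choose a ball $B$ centered at $0$ with $\|f-f\chi_B\|\le1/(2K)$. As the
$\lambda_i$ are separated, there is $m\in\N$ such that no translate of $B$
contains more than $m$ of them. Put $u_i=f_i\chi_{\lambda_i+B}$. At each point
at most $m$ of the $u_i$ are nonzero, and $\|f_i-u_i\|\le1/(2K)$ gives
$$
\tfrac12\le\|u_i\|\le1\qquad\text{and}\qquad|g_i(u_i)|\ge\tfrac12 .
$$
Fix scalars $a=(a_i)_{i=1}^n$, and let $\E$ denote the average over
$\vp\in\{-1,1\}^n$.

For the upper estimate, put $b_j=a_j/g_j(u_j)$ and $h_\vp=\sum_j\vp_jb_ju_j$.
Pointwise $|h_\vp|^p\le m^{p-1}\sum_j|b_ju_j|^p$, so
$\|h_\vp\|\le2m\|a\|_{\ell_p}$. Since $\E\,\vp_ig_i(h_\vp)=b_ig_i(u_i)=a_i$,
inequality \eqref{E:unc} yields
$$
\Big\|\sum_ia_if_i\Big\|=\Big\|\E\sum_i\vp_ig_i(h_\vp)f_i\Big\|
\le2Km\|a\|_{\ell_p}.
$$

For the lower estimate, put $F_\vp=\sum_j\vp_ja_jf_j$. Then
$a_if_i=\E\,\vp_iF_\vp$, so pointwise $|a_if_i|^p\le\E|F_\vp|^p$ for every $i$,
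and hence $\sum_i|a_iu_i|^p\le m\,\E|F_\vp|^p$. Integrating, and using
\eqref{E:unc} with $h=\sum_ia_if_i$, we obtain
\[
2^{-p}\|a\|_{\ell_p}^p\le m\,\E\|F_\vp\|^p\le mK^p\Big\|\sum_ia_if_i\Big\|^p.
\qedhere
\]
\end{proof}

\begin{cor}\label{C:nobasis}
For $1\le p<\infty$, no sequence of translates of one function is an
unconditional basis of $L_p$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:basis}, such a basis $(f_i)=(T_{\lambda_i}f)$ would make
$L_p$ isomorphic to $\ell_p$, so $p=2$. In that case we restrict to a bounded
set, as in \cite{OSSZ}. The basis $(f_i)$ is the image of an orthonormal basis
under an isomorphism, so there is $C$ with
$\|h\|^2\le C\sum_i|\langle h,f_i\rangle|^2$ for all $h\in L_2$. Take $B$ and
$m$ as above, and sum this inequality as $h$ runs through an orthonormal basis
of $L_2(B)$. Parseval's identity gives the contradiction
\[
\infty\le C\sum_i\int_B|f_i|^2=C\sum_i\int_{B-\lambda_i}|f|^2\le Cm\|f\|^2.
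\qedhere
\]
\end{proof}

\section{Unconditional Schauder frames of translates by category}\label{S3}

We turn to expansions that need not be unique. Given a Banach space $X$, a
sequence $(x_n,g_n^*)\subset X\times X^*$ is a {\em Schauder frame} for $X$
when $x=\sum_ng_n^*(x)x_n$ for every $x\in X$. The frame is
{\em unconditional} when all these series converge unconditionally.

\begin{thm}\label{T:frame}
Let $2<p<\infty$ and let $(\lambda_n)_{n\in\N}$ be unbounded in $\R^d$. For
every $f$ in a dense $G_\delta$ subset of $L_p$ there are functionals
$g_n^*\in L_p^*$ such that $(T_{\lambda_n}f,g_n^*)_{n\in\N}$ is an
unconditional Schauder frame for $L_p$.
\end{thm}

Unused translates can be given the zero functional. We may therefore pass to a
subsequence and assume that
\begin{equation}\label{E:lac}
|\lambda_{n+1}|\ge4|\lambda_n|>0\qquad(n\in\N).
\end{equation}
Split $\N$ into successive intervals $J_1,J_2,\dots$ with $|J_N|=N$, and for
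$f,e\in L_p$ put
$$
\Delta_N(f,e)=\max_{A\subset J_N}
\Big\|\frac1{\sqrt N}\sum_{n\in A}T_{\lambda_n}f-\frac{|A|}{N}\,e\Big\|.
$$
When $\Delta_N(f,e)$ is small, the $N$ vectors $N^{-1/2}T_{\lambda_n}f$,
$n\in J_N$, can stand in for $N$ copies of $e/N$.

\begin{lem}\label{L:dense}
For all $e\in L_p$, $\delta>0$ and $M\in\N$, the set
$$
U(e,\delta,M)=\{f\in L_p:\ \Delta_N(f,e)<\delta\text{ for some }N\ge M\}
$$
is open and dense in $L_p$.
\end{lem}

\begin{proof}
The set is open because $\Delta_N$ is continuous. If $\|e-e'\|<\delta/2$, it
contains $U(e',\delta/2,M)$, so in proving density we may assume that $e$ has
bounded support. Let $\phi\in L_p$ have bounded support, and put
$$
\phi_N=\phi+\frac1{\sqrt N}\sum_{m\in J_N}T_{-\lambda_m}e .
$$
It suffices to show that $\phi_N\to\phi$ and $\Delta_N(\phi_N,e)\to0$. For
$A\subset J_N$ we have
$$
\frac1{\sqrt N}\sum_{n\in A}T_{\lambda_n}\phi_N-\frac{|A|}N\,e
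=\frac1{\sqrt N}\sum_{n\in A}T_{\lambda_n}\phi
+\frac1N\sum_{\substack{n\in A,\ m\in J_N\\ m\ne n}}T_{\lambda_n-\lambda_m}e .
$$

Consider the sum defining $\phi_N$ and the two sums on the right. Within any
one of them, the shifts of two different terms differ by a sum of at most four
vectors $\pm\lambda_j$ with $j\in J_N$. These do not all cancel: in the last
sum, complete cancellation in $\lambda_n-\lambda_m-\lambda_{n'}+\lambda_{m'}$
with $m\ne n$ would force $(n,m)=(n',m')$. If $r$ is the largest index that
survives, then $r\ge N$, and by \eqref{E:lac} the difference has length at
least $|\lambda_r|-\frac34|\lambda_r|\ge|\lambda_N|/4$.

Since $|\lambda_N|\to\infty$, for large $N$ each of the three sums consists of
disjointly supported functions. They have at most $N$, $N$ and $N^2$ terms,
respectively, so
$$
\|\phi_N-\phi\|\le N^{\frac1p-\frac12}\|e\|
\qquad\text{and}\qquad
\Delta_N(\phi_N,e)\le N^{\frac1p-\frac12}\|\phi\|+N^{\frac2p-1}\|e\| .
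$$
Both bounds tend to $0$ because $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frame}]
Let $(e_k)$ be any unconditional basis of $L_p$, with coordinate functionals
$(e_k^*)$, and put $\delta_k=2^{-k-1}/\|e_k^*\|$. By Lemma~\ref{L:dense} and
Baire's theorem, $\bigcap_{k,M}U(e_k,\delta_k,M)$ is a dense $G_\delta$ set.
Given $f$ in this set, choose $N_1<N_2<\cdots$ with
$\Delta_{N_k}(f,e_k)<\delta_k$. Define $y_n^*=N_k^{-1/2}e_k^*$ if
$n\in J_{N_k}$, and $y_n^*=0$ if $n$ lies in none of these intervals.

Let $h\in L_p$, let $A\subset\N$ be finite, and put
$t_k=|A\cap J_{N_k}|/N_k\in[0,1]$. The triangle inequality over $k$ gives
\begin{equation}\label{E:main}
\Big\|\sum_{n\in A}y_n^*(h)T_{\lambda_n}f-\sum_kt_ke_k^*(h)e_k\Big\|
\le\sum_{k:\,t_k\ne0}|e_k^*(h)|\,\delta_k
\le\|h\|\sum_{k:\,t_k\ne0}2^{-k-1}.
\end{equation}
If $\min A>\max J_{N_r}$, then $t_k=0$ for $k\le r$. Hence, with $C$ the
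unconditional constant of $(e_k)$,
$$
\Big\|\sum_{n\in A}y_n^*(h)T_{\lambda_n}f\Big\|
\le C\Big\|\sum_{k>r}e_k^*(h)e_k\Big\|+2^{-r-1}\|h\| .
$$
The right side does not depend on $A$ and tends to $0$ as $r\to\infty$. Thus
the series $Sh=\sum_ny_n^*(h)T_{\lambda_n}f$ converges unconditionally.

Taking $A=\{1,\dots,\max J_{N_r}\}$ in \eqref{E:main} and letting $r\to\infty$,
we get $\|Sh-h\|\le\|h\|/2$. So $S$ is an isomorphism of $L_p$ onto itself. Put
$g_n^*=y_n^*\circ S^{-1}$. Then for every $h\in L_p$,
$$
h=S(S^{-1}h)=\sum_ng_n^*(h)T_{\lambda_n}f,
$$
and the convergence is unconditional.
\end{proof}

For completeness we deduce the statement of \cite{FOSZ} on integer translates.
Its negative half is the known Fourier obstruction (see \cite{AO}).

\begin{cor}\label{C:integer}
If $2<p<\infty$, then $L_p(\R)$ has an unconditional Schauder frame of integer
translates of one function. If $1\le p\le2$, it has no Schauder frame of such
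translates.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{T:frame} with $\lambda_n=n$. Let
$1\le p\le2$, and suppose that the integer translates of $f$ span a dense
subspace of $L_p(\R)$. Write $\hat h(\xi)=\int h(x)e^{-2\pi ix\xi}\,dx$. If $h$
is a finite linear combination of these translates, then $\hat h$ is $\hat f$
times a $1$-periodic function, so
$$
\hat h(\xi)\hat f(\xi+1)=\hat h(\xi+1)\hat f(\xi)\quad\text{a.e.}
$$
By the Hausdorff--Young inequality and passage to a.e.\ convergent
subsequences, this holds for every $h\in L_p(\R)$. Apply it to
$h(x)=e^{-\pi x^2}$ and to $T_{1/2}h$. After division by $e^{-\pi i\xi}$, the
second equation is the first with the sign of one side reversed. As $\hat h$
never vanishes, $\hat f=0$ a.e. Hence $f=0$, a contradiction.
\end{proof}

\section{Open problems}\label{S4}

The arguments above do not address conditional bases, and we do not know the
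answers to the following questions. The first is the case of a problem from
\cite{OSSZ,FOSZ} that is not covered by \cite{FLT}. The second asks whether the
bases of \cite{FLT} are also generic.

\begin{probs}\
\begin{itemize}
\item[i)] Does $L_p(\R)$ have a Schauder basis of translates of one function
when $1<p<2$?
\item[ii)] Let $2<p<\infty$ and let $\Lambda\subset\R$ be unbounded. Does every
$f$ in some dense $G_\delta$ subset of $L_p(\R)$ admit a sequence
$(\lambda_n)\subset\Lambda$ for which $(T_{\lambda_n}f)$ is a Schauder basis of
$L_p(\R)$?
\end{itemize}
\end{probs}

\end{document}
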